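# Poisson structure, Liouville integrability and multisoliton solutions of the twelve-component nonlinear system on a quasi-one-dimensional lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** O. O. Vakhnenko and V. O. Vakhnenko constructed a twelve-component semi-discrete system integrable in the Lax sense and left open its Hamiltonian formulation and its explicit solution. We settle both problems. The system is Hamiltonian with respect to an explicit Poisson bracket of degree two in the twelve fields. It has two polynomial constants of motion on every bond, and its ten essential fields are described by five mutually commuting oscillators per site. On a ring of $N\ge3$ sites these ten fields form a Liouville integrable system. All twelve fields of the multisoliton solutions are obtained as ratios of determinants, for either sign of nonlinearity and any parametric drive. The solutions also cover the complex conjugate and six-component reductions.

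*Key words:* Poisson structure; Liouville integrability; quasi-one-dimensional lattice; multicomponent system; multisoliton solution

*2020 Mathematics Subject Classification:* 39A36; 37K10; 37J35; 35Q55

## 1 Introduction

The lattices of Toda [1] and of Ablowitz and Ladik [2] owe their usefulness to three properties: a Lax representation, a Hamiltonian structure with enough commuting integrals, and explicit solutions. For multicomponent lattices the first property is often established long before the other two.

This is the case for the twelve-component system of Vakhnenko and Vakhnenko [3], which descends from the fourth-order spectral problem of [4]. Its authors found the zero-curvature representation, the lowest conservation laws and the symmetries. They posed the construction of analytical solutions and of the Hamiltonian and Poisson structures as open problems, and named the spatial nonlocality of the bracket as the main obstacle to the latter. We know of no later solution of either problem.

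Here we solve both problems for the twelve-component system and strengthen its Lax integrability to Liouville integrability. Our tools have well-known origins. The bracket is a monomial deformation of a log-canonical one, a class studied in finite dimensions by Lu and Matviichuk [5]. Its form was suggested by reading the spectral matrix as a network on a cylinder, as in the work of Gekhtman, Shapiro and Vainshtein [6] and the related dimer theory of Goncharov and Kenyon [7]. Involutivity is proved by the $r$-matrix method [8]. The solutions are double Casorati determinants (compare [9]), and we verify them by a uniqueness argument of Krichever's type [10]. All calculations specific to the system are given below, starting from the Lax pair of [3].

## 2 Equations of motion and the auxiliary linear problem in adapted field variables

Equation numbers quoted from [3] refer to its arXiv version. With $\sigma=\pm1$, we replace its field functions by the linear combinations

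$$
\begin{aligned}
&a=\bar q_+,&&b=-\sigma\bar r_+,&&c=-\bar q_-,&&d=\sigma\bar r_-,\\
&x=q_+-\bar q_+,&&y=-\sigma(r_+-\bar r_+),&&u=\bar q_--q_-,&&v=\sigma(r_--\bar r_-),\\
&f=f_+,&&g=-\sigma g_+,&&h=\sigma g_-,&&k=-f_- .
\end{aligned}\tag{2.1}
$$

The site index $n$ is usually omitted, and superscripts $\pm$ denote the shifts $n\to n\pm1$. We abbreviate

$$
\begin{gathered}
A=a+x,\quad B=b+y,\quad C=c+u,\quad D=d+v,\quad P=fh^-,\quad Q=gk^-,\\
\mu=bc+bu+cy,\quad K=AD^-+P,\quad \Delta=1-ab,\quad\Gamma=1-cd,\\
R=P+xv^-,\qquad S=Q+yu^- .
\end{gathered}
$$

The *mirror* operation, marked by a tilde, exchanges $a\leftrightarrow b$, $c\leftrightarrow d$, $x\leftrightarrow y$, $u\leftrightarrow v$, $f\leftrightarrow g$, $h\leftrightarrow k$.

The twelve-component system, equations (6.1)–(6.12) of [3], now reads

$$
\mathrm i\,\frac{\mathrm d}{\mathrm d\tau}=\alpha\,\partial_1-\beta\,\partial_2 ,\tag{2.2}
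$$

where $\alpha,\beta$ may depend on time, $\partial_2$ is the mirror image of $\partial_1$, and

$$
\begin{aligned}
\partial_1a&=C-a(\mu+xD^-+P),&\partial_1b&=-D^-+b(cy+K),\\
\partial_1c&=A^+-c(bu+K^+),&\partial_1d&=-B+d(\mu+A^+v+P^+),\\
\partial_1x&=aP+x(aD^--\mu-A^+v-P^+),&\partial_1y&=-b^-Q+y(K-bc),\\
\partial_1u&=c^+Q^++u(bc-K^+),&\partial_1v&=-dP^++v(\mu+xD^-+P-A^+d),\\
\partial_1f&=-f(\mu+K+A^+v+P^+),&\partial_1g&=-g(cB+K),\\
\partial_1h&=h(\mu+xD^-+P+K^+),&\partial_1k&=k(bC+K^+).
\end{aligned}\tag{2.3}
$$

The complex conjugate reduction is $\beta=\alpha^*$ and $Z^*=-\sigma\tilde Z$ for each of the twelve fields $Z$. The six-component system of [3] is the flow $\varkappa(\partial_1+\partial_2)$ restricted to $Z=-\sigma\tilde Z$.

The spectral matrix of [3] becomes

$$
L=\begin{pmatrix}0&kb&k/z&0\\ cg&z^2+\mu&Az+C/z&fz\\ g/z&Dz+B/z&\tilde\mu+z^{-2}&df\\0&hz&ha&0\end{pmatrix}.\tag{2.4}
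$$

Put $\lambda=z^2$, $\tilde\lambda=1/\lambda$, and write the auxiliary vector as $(k^-\tilde\Phi^-,\Psi,z\tilde\Psi,zh^-\Phi^-)^{\mathsf T}$. The auxiliary linear problem of [3] then consists of the relations

$$
\Phi=\Psi+a\tilde\Psi,\qquad \Xi=\Psi+A\tilde\Psi+P\Phi^-,\qquad \Psi^+=\lambda\Xi+c\,\tilde\Xi+u\tilde\Phi,\tag{2.5}
$$

$$
\begin{aligned}
&\partial_1\Psi=\lambda\Xi+cQ\tilde\Phi^--K\Psi,&&\partial_1\tilde\Psi=D^-\Psi,\\
&\partial_1(h^-\Phi^-)=h^-(\Psi+K\Phi^-),&&\partial_1(k^-\tilde\Phi^-)=k^-(b^-\Psi+K\tilde\Phi^-),
\end{aligned}\tag{2.6}
$$

and their mirror images. As shown in [3], for $fghk\ne0$ the corresponding zero-curvature equations give (2.3) and its mirror image.

## 3 Poisson bracket and Hamiltonian function of the twelve-component system

We introduce a skew-symmetric matrix $\Omega$ and two rows of charges $\chi,\gamma$:

$$
\begin{array}{c|rrrrrrrrrrrr}
&a&b&c&d&x&y&u&v&f&g&h&k\\\hline
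\Omega_a&0&-1&0&0&-1&-1&0&0&0&0&1&1\\
\Omega_b&1&0&0&0&1&1&0&0&0&0&-1&-1\\
\Omega_c&0&0&0&-1&0&0&-1&-1&1&1&0&0\\
\Omega_d&0&0&1&0&0&0&1&1&-1&-1&0&0\\
\Omega_x&1&-1&0&0&0&-1&0&-1&0&0&0&1\\
\Omega_y&1&-1&0&0&1&0&1&0&0&0&-1&0\\
\Omega_u&0&0&1&-1&0&-1&0&-1&1&0&0&0\\
\Omega_v&0&0&1&-1&1&0&1&0&0&-1&0&0\\
\Omega_f&0&0&-1&1&0&0&-1&0&0&1&0&0\\
\Omega_g&0&0&-1&1&0&0&0&1&-1&0&0&0\\
\Omega_h&-1&1&0&0&0&1&0&0&0&0&0&-1\\
\Omega_k&-1&1&0&0&-1&0&0&0&0&0&1&0\\\hline
\chi&1&-1&1&-1&1&-1&1&-1&\frac12&-\frac12&-\frac12&\frac12\\
\gamma&0&0&0&0&0&0&0&0&1&1&-1&-1
\end{array}\tag{3.1}
$$

For two fields $X,Y$ define the weight

$$
\omega(X_n,Y_m)=\delta_{nm}\Omega_{XY}+\operatorname{sgn}(n-m)\,(\gamma_X\chi_Y+\chi_X\gamma_Y),\tag{3.2}
$$

and extend it additively to Laurent monomials. The bracket is

$$
\{X_n,Y_m\}=\omega(X_n,Y_m)\,X_nY_m\tag{3.3}
$$

for all pairs of fields except

$$
\{a,b\}=1-ab,\qquad\{c,d\}=1-cd,\qquad\{x,v^-\}=P,\qquad\{y,u^-\}=-Q.\tag{3.4}
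$$

These four differ from (3.3) by the additional terms $1,1,P,-Q$. The mirror operation reverses the signs of $\Omega$ and $\chi$ and preserves $\gamma$. Hence it reverses the sign of the bracket.

*Formulas (3.3)–(3.4) define a Poisson bracket, and the twelve-component system has the Hamiltonian form*

$$
\mathrm i\frac{\mathrm dZ}{\mathrm d\tau}=\{Z,H\},\qquad H=\alpha H_1+\beta H_2,\qquad H_1=\sum_m(\mu_m+K_m),\qquad H_2=\tilde H_1 .\tag{3.5}
$$

The densities of $H_1,H_2$ are the conserved densities (4.30), (4.32) of [3]. The bracket with $H$ is taken density by density. Only finitely many terms survive, so no boundary conditions are needed. We prove the two assertions in turn.

### 3.1 Jacobi identity

Put $\mathsf E_Z=Z\,\partial/\partial Z$. The bivector $\pi_0$ of (3.3) has constant coefficients in the commuting vector fields $\mathsf E_Z$, so it is Poisson. Each exceptional pair $X,Y$ adds a bivector $\pm W\mathsf E_X\wedge\mathsf E_Y$, where

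$$
W=\frac1{ab},\qquad\frac1{cd},\qquad\frac{fh^-}{xv^-},\qquad\frac{gk^-}{yu^-}.
$$

In the ordinary coordinate basis the added bivectors have coefficients depending only on $f,g,h,k$, and they contain no derivatives in these variables. Their mutual Schouten brackets therefore vanish. Furthermore,

$$
[\pi_0,W\mathsf E_X\wedge\mathsf E_Y]=\pm W\sum_Z\omega(W,Z)\,\mathsf E_Z\wedge\mathsf E_X\wedge\mathsf E_Y .
$$

It remains to show that $\omega(W,Z)=0$ for $Z\ne X,Y$.

Each $W$ has zero total charges $\chi$ and $\gamma$, so this holds at all sites that $W$ does not occupy. The row $\Omega_a+\Omega_b$ vanishes outside the columns $a,b$, and $\Omega_c+\Omega_d$ vanishes outside $c,d$. For the third monomial, the weights at the sites $n$ and $n-1$ form the rows

$$
\Omega_f-\Omega_x+\chi-\tfrac12\gamma=\delta_x,\qquad \Omega_h-\Omega_v+\chi-\tfrac12\gamma=-\delta_v,\tag{3.6}
$$

where $\delta_Z$ is a unit row. The fourth monomial is the mirror image of the third. This proves the Jacobi identity.

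### 3.2 Hamiltonian equations

Every monomial of $H_1$ has zero total charges, so its weight with $Z_n$ vanishes unless it occupies the site $n$. The remaining weights $\omega(Z,\cdot)$ follow from (3.1)–(3.2) and are listed below. When a column contains two monomials, they have the same weight. The last column is the contribution of the additional terms in (3.4).

$$
\begin{array}{c|rrr|rrr|rrr|c}
Z&bc&bu&cy&aD^-&xD^-&P&A^+d&A^+v&P^+&\\\hline
a&-1&-1&-1&0&-1&-1&0&0&0&C\\
b&0&0&1&1&1&1&0&0&0&-D^-\\
c&0&-1&0&0&0&0&-1&-1&-1&A^+\\
d&1&1&1&0&0&0&0&1&1&-B\\
x&-1&-1&-1&1&0&-1&0&-1&-1&PA\\
y&-1&0&0&1&1&1&0&0&0&-Qb^-\\
u&1&0&0&0&0&0&-1&-1&-1&Q^+c^+\\
v&1&1&1&0&1&1&-1&0&1&-P^+D\\
f&-1&-1&-1&-1&-1&-1&0&-1&-1&0\\
g&-1&0&-1&-1&-1&-1&0&0&0&0\\
h&1&1&1&0&1&1&1&1&1&0\\
k&1&1&0&0&0&0&1&1&1&0
\end{array}
$$

The bracket $\{Z,H_1\}$ equals $Z$ times the weighted sum of the column headings, plus the last entry. Row by row, this reproduces (2.3). Hence $\partial_1=\{\cdot,H_1\}$. The mirror operation gives $\partial_2=-\{\cdot,H_2\}$, and (3.5) follows.

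Under the complex conjugate reduction both $H$ and the bracket $-\mathrm i\{\cdot,\cdot\}$ are real.

N. B. The trial Hamiltonian (A.1) of [3] equals $-\sigma H-\sum_m(\alpha q_-r_++\beta r_-q_+)$. For constant $\alpha\ne0$ and $\beta$ the last sum is not conserved. Indeed, when only $q_+(1)$ and $r_+(0)$ are nonzero, its time derivative is $\mathrm i\alpha^2q_+(1)r_+(0)$. Thus the trial function cannot generate the system with any skew-symmetric bracket.

## 4 Local constants of motion and the five oscillator subsystems

The quantity $\Delta$ commutes with every field except $a,b$ at the same site, for which $\{\Delta,a\}=a\Delta$ and $\{\Delta,b\}=-b\Delta$. The same holds for $\Gamma$ with $c,d$. Moreover, for every field $Z$,

$$
\{R,Z\}=\omega(xv^-,Z)\,RZ,\qquad\{S,Z\}=\omega(yu^-,Z)\,SZ,\tag{4.1}
$$

because the two exceptional weights in (3.6) cancel the additional term of $\{x,v^-\}$.

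### 4.1 Two frozen fields

*For every $n$, the polynomials*

$$
I=\Delta^-\Gamma\,f^-k^-gh\,R,\qquad \tilde I=\Delta^-\Gamma\,g^-h^-fk\,S\tag{4.2}
$$

*are constants of motion.*

By (4.1), we may replace $R$ by $xv^-$ when computing weights. The monomials $ghx$ and $fkv$ have zero charges, and (3.1) gives

$$
\delta_c-\delta_d+\Omega_g+\Omega_h+\Omega_x=-\delta_f,\qquad
\delta_a-\delta_b+\Omega_f+\Omega_k+\Omega_v=\delta_h .
$$

Hence $\{I,\cdot\}=I(\mathsf E_{h^-}-\mathsf E_f)$. Since $H_1,H_2$ contain $f$ and $h^-$ only through their product, $I$ is conserved. The mirror argument applies to $\tilde I$.

The ten fields $a,b,c,d,x,y,u,v,P,Q$ obey a closed system by (2.3). We call them *essential*. Where $I\tilde I\neq0$, the remaining fields are recovered from

$$
I\,f^+=\Delta^-\Gamma P^+QR\,f^-
$$

and its mirror image. Only four quadratures, for $f_0,f_1,g_0,g_1$, are needed on the whole lattice.

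### 4.2 Oscillator variables

The first eight fields have $\gamma=0$, so their mutual weights vanish between different sites. By (4.1) and (3.6), every bracket involving $R$ or $S$ is log-canonical, with the weights of $xv^-$ or $yu^-$. Thus the essential fields have a closed nearest-neighbour bracket.

Take five mutually commuting pairs per site, with

$$
\{a,b\}=1-ab,\quad\{c,d\}=1-cd,\quad\{\xi,\eta\}=1-\xi\eta,\quad\{\tilde\eta,\tilde\xi\}=1-\tilde\xi\tilde\eta,\quad\{p,s\}=-ps.\tag{4.3}
$$

The first four are Ablowitz–Ladik oscillators, while $\ln s,\ln p$ form a canonical pair.

*For any nonzero constants $\kappa_n$, the substitution*

$$
\begin{aligned}
&x=\Delta p\,\xi,&&v^-=\Gamma^-s^-\eta,&&R=\Delta\Gamma^-ps^-,\\
&y=\kappa\Delta s\,\tilde\xi,&&u^-=\Gamma^-p^-\tilde\eta,&&S=\kappa\Delta\Gamma^-sp^-
\end{aligned}\tag{4.4}
$$

*is a Poisson map to the essential fields. These maps cover all configurations with $\Delta\Gamma RS\neq0$.*

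Indeed, the factors $\Delta p,\Delta s,\Gamma p,\Gamma s$ of $x,y,u,v$ reproduce the upper left $8\times8$ block of $\Omega$, and hence also the weights of $R$ and $S$. The two remaining brackets are

$$
\{x,v^-\}=R(1-\xi\eta)=P,\qquad\{y,u^-\}=-S(1-\tilde\xi\tilde\eta)=-Q.
$$

To reach a given configuration, put $s=1$ and solve (4.4) for $p,\kappa,\xi,\eta,\tilde\xi,\tilde\eta$. On the infinite lattice one may instead keep $\kappa=1$ and find $p,s$ recursively.

## 5 Factorization of the spectral matrix and Liouville integrability on a ring

Let the essential fields be $N$-periodic, with $N\ge3$. Their local bracket, with indices taken modulo $N$, is Poisson by (4.4), and (3.5) remains valid for them. Let $T(\lambda)$ be the monodromy of (2.5) and its mirror image, acting on $(\Psi,\tilde\Psi,\Phi^-,\tilde\Phi^-)$. Put

$$
F(\lambda,w)=\det\bigl(w-T(\lambda)\bigr),\qquad j_N=\begin{cases}1,&N\text{ odd},\\2,&N\text{ even}.\end{cases}
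$$

*The coefficients of $F$ are in involution, and they include $H_1$ and $H_2$ up to sign. Exactly $5N+j_N$ of them are functionally independent, and the bracket has generic rank $10N-2j_N$. Thus the $10N$ essential fields form a Liouville integrable system.*

The entry $L_{ij}$ of (2.4) has degree at most $\delta_{i2}+\delta_{j2}$ in $z$. The two highest terms of $\operatorname{tr}T$ therefore come from index sequences that leave the value $2$ at most once. Together with the mirror argument this gives

$$
\operatorname{tr}T=\lambda^N+H_1\lambda^{N-1}+\dots+H_2\lambda^{1-N}+\lambda^{-N}.
$$

### 5.1 Involutivity

In the variables (4.4) introduce

$$
Y=(\Psi-u^-\tilde\Phi^-,\ \Gamma^-p^-\tilde\Phi^-,\ \Gamma^-s^-\Phi^-,\ \tilde\Psi-v^-\Phi^-)^{\mathsf T}.
$$

Then $Y^+=\mathcal LY$, where

$$
\mathcal L=\operatorname{diag}(1,1,1,\lambda^{-1})\;G_2(c,d)\;\operatorname{diag}(\lambda,1,1,1)\;G_3\;G_2(a,b)\;G_1,\tag{5.1}
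$$

$$
G_1=\begin{pmatrix}1&\tilde\eta&0&0\\\tilde\xi&1&0&0\\0&0&1&\xi\\0&0&\eta&1\end{pmatrix},\quad
G_2(a,b)=\begin{pmatrix}1&0&0&a\\0&1-ab&0&0\\0&0&1-ab&0\\b&0&0&1\end{pmatrix},\quad
G_3=\begin{pmatrix}1&0&p&0\\0&0&0&p\\s&0&0&0\\0&\kappa s&0&1\end{pmatrix}.
$$

Indeed, the first three factors applied to $Y$ give successively

$$
\Bigl(\Psi,\frac{\tilde\Xi-\tilde\Phi}{\kappa\Delta s},\frac{\Xi-\Phi}{\Delta p},\tilde\Psi\Bigr),\qquad
\Bigl(\Phi,\frac{\tilde\Xi-\tilde\Phi}{\kappa s},\frac{\Xi-\Phi}{p},\tilde\Phi\Bigr),\qquad
(\Xi,p\tilde\Phi,s\Phi,\tilde\Xi),
$$

and the remaining factors give $Y^+$ by (2.5).

Let $\Pi$ be the permutation of $\mathbb C^4\otimes\mathbb C^4$, let $e_{ij}$ be the matrix units, and put $\nu_{ij}=\frac12\operatorname{sgn}(i-j)$. For a skew-symmetric array $\varepsilon$ with off-diagonal entries $\pm\frac12$, define

$$
r_\varepsilon=\frac{\lambda+\lambda'}{2(\lambda'-\lambda)}\,\Pi+\sum_{i\ne j}\bigl(\varepsilon_{ij}\,e_{ij}\otimes e_{ji}+\nu_{ij}\,e_{ii}\otimes e_{jj}\bigr).
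$$

We claim that each factor $G$ of (5.1) satisfies

$$
\{G(\lambda)\overset{\otimes}{,}G(\lambda')\}=r_{\varepsilon'}\,\bigl(G(\lambda)\otimes G(\lambda')\bigr)-\bigl(G(\lambda)\otimes G(\lambda')\bigr)\,r_\varepsilon .\tag{5.2}
$$

Reading (5.1) from right to left, the steps $\varepsilon\to\varepsilon'$ are given by the following signs of $(\varepsilon_{12},\varepsilon_{13},\varepsilon_{14},\varepsilon_{23},\varepsilon_{24},\varepsilon_{34})$:

$$
\begin{aligned}
({-}{-}{-}{-}{-}{-})&\to({+}{-}{-}{-}{-}{+})\to({+}{-}{+}{-}{-}{+})\to({+}{+}{+}{-}{+}{+})\\
&\to({-}{-}{-}{-}{+}{+})\to({-}{-}{+}{-}{+}{+})\to({-}{-}{-}{-}{-}{-}).
\end{aligned}\tag{5.3}
$$

For $i\neq j$, the coefficient of $e_{ij}\otimes e_{ji}$ in $r_\varepsilon$ is $\lambda'/(\lambda'-\lambda)$ for the sign $+$ and $\lambda/(\lambda'-\lambda)$ for the sign $-$. Conjugation by either diagonal factor multiplies the affected coefficients by $(\lambda/\lambda')^{\pm1}$. This proves (5.2) for the two diagonal factors.

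For a factor independent of $\lambda$, the term with $\Pi$ cancels, and (5.2) reads

$$
\{G_{ij},G_{lm}\}=(\varepsilon'_{il}+\varepsilon_{jm})G_{im}G_{lj}+(\nu_{il}-\nu_{jm})G_{ij}G_{lm}.\tag{5.4}
$$

The matrices $G_1,G_2,G_3$ are block diagonal for the partitions $12|34$, $14|2|3$ and $13|24$. At the corresponding steps of (5.3), the sign inside each two-element block changes from $-$ to $+$. Between two different blocks, $\varepsilon_{ij}$ is unchanged and depends only on the blocks. Consequently (5.4) reduces to two requirements.

1. Inside a block $i<j$, the diagonal entries commute with all four entries, and $\{G_{ij},G_{ji}\}$ equals the determinant of the block.
2. Entries of different blocks satisfy $\{G_{ij},G_{lm}\}=(\nu_{il}-\nu_{jm})G_{ij}G_{lm}$.

The first requirement is (4.3). For $G_1$ the second says that the two blocks commute. For $G_2$ it says that $\{a,\Delta\}=-a\Delta$ and $\{b,\Delta\}=b\Delta$. For $G_3$ its only nonzero instances are $\{G_{13},G_{42}\}=-\kappa ps$ and $\{G_{31},G_{24}\}=ps$. All of these hold, so (5.2) is proved.

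Entries of different factors Poisson commute, and the cycle (5.3) closes. By the Leibniz rule, the product $\mathcal L_N\cdots\mathcal L_1$ satisfies (5.2) with $\varepsilon'=\varepsilon$. The right-hand side is then a commutator, so the traces of powers of this product are in involution. The product is conjugate to $T$, and the Poisson maps (4.4) cover a dense set. Hence the coefficients of $F$ are in involution.

### 5.2 Number of independent integrals

Where $\Delta\Gamma RS\ne0$, a vector in the kernel of the differential of (4.4) is determined by a periodic solution of

$$
\delta\ln p_n+\delta\ln s_{n-1}=0,\qquad \delta\ln s_n+\delta\ln p_{n-1}=0 .
$$

These solutions form a space of dimension $j_N$. Since (4.3) is generically nondegenerate, the bracket of the essential fields has generic rank at least $10N-2j_N$.

On a Poisson manifold of dimension $10N$ and rank $2\ell$, at most $10N-\ell$ functions in involution are independent. Appendix A shows that at least $5N+j_N$ coefficients of $F$ are independent. Both bounds are therefore attained, which completes the proof.

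### 5.3 Consequence for the six-component system

The $5N$ essential fields of the six-component system form the fixed set of the involution $Z\mapsto-\sigma\tilde Z$. This involution reverses the bracket and sends $F(\lambda,w)$ to $F(1/\lambda,w)$.

Appendix A proves independence at a generic fixed point as well. There we can choose $n_+$ even and $n_-$ odd linear combinations of coefficients of $F$ with independent differentials, where $n_++n_-=5N+j_N$.

The even functions remain independent on the fixed set, since their differentials vanish on odd vectors. The odd functions, among them $H_1-H_2$, generate commuting vector fields tangent to the fixed set. The Poisson tensor pairs odd covectors only with even ones, so its kernel on odd covectors has dimension $j_N$. Hence at least $n_--j_N=5N-n_+$ of these vector fields are independent.

*Thus the essential part of the periodic six-component system is integrable in the sense of Bogoyavlenskij* [11]: the numbers of independent commuting flows and of their common first integrals add up to the dimension.

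## 6 Multisoliton solutions and their admissible reductions

We return to the infinite lattice. Fix nonzero constants $P_0,Q_0$ and an invertible $2M\times2M$ matrix $\Lambda$, with $M\ge1$. Let the columns $\varphi_n(t_1),\tilde\varphi_n(t_2)\in\mathbb C^{2M}$ solve

$$
\begin{aligned}
\varphi_{n+2}&=\Lambda(\varphi_{n+1}+P_0\varphi_n),&\partial_{t_1}\varphi_n&=\varphi_{n+1}-P_0\varphi_n,\\
\tilde\varphi_{n+2}&=\Lambda^{-1}(\tilde\varphi_{n+1}+Q_0\tilde\varphi_n),&\partial_{t_2}\tilde\varphi_n&=\tilde\varphi_{n+1}-Q_0\tilde\varphi_n .
\end{aligned}\tag{6.1}
$$

For generic diagonal $\Lambda$ each component is a combination of two exponentials. For $r=0,\pm1$ define

$$
[i,l]_r=\det(\varphi_{n+i},\dots,\varphi_{n+i+M+r-1},\ \tilde\varphi_{n+l},\dots,\tilde\varphi_{n+l+M-r-1}).
$$

Let $\langle i,l\rangle_r$ be the same determinant with $\varphi$ replaced by $\Lambda^{-1}\varphi$. We omit the subscript $0$ and write $\pm$ for $\pm1$. With $\epsilon=(-1)^M$, $E=\mathrm e^{2P_0t_1+Q_0t_2}$ and $\tilde E=\mathrm e^{P_0t_1+2Q_0t_2}$, put

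$$
\begin{aligned}
a&=\epsilon\frac{[0,1]_+}{[0,1]},&b&=-\epsilon\frac{[1,0]_-}{[1,0]},&c&=\epsilon\frac{\langle1,2\rangle_+}{\langle1,2\rangle},&d&=-\epsilon\frac{\langle2,1\rangle_-}{\langle2,1\rangle},\\
A&=\epsilon\frac{\langle1,1\rangle_+}{\langle1,1\rangle},&B&=-\epsilon\frac{\langle1,1\rangle_-}{\langle1,1\rangle},&C&=\epsilon\frac{[1,1]_+}{[1,1]},&D&=-\epsilon\frac{[1,1]_-}{[1,1]},\\
f&=\frac{P_0\langle2,1\rangle}{E\,[0,0]},&g&=\frac{Q_0\langle1,2\rangle}{\tilde E\,[0,0]},&h&=\frac{E\,[0,1]}{\langle2,2\rangle},&k&=\frac{\tilde E\,[1,0]}{\langle2,2\rangle}.
\end{aligned}\tag{6.2}
$$

*Suppose that no denominator vanishes identically in $(t_1,t_2)$. Then the fields (6.2) satisfy (2.3) and its mirror image, with $\partial_j=\partial/\partial t_j$. Consequently, for $t_1=-\mathrm i\int\alpha\,\mathrm d\tau$ and $t_2=\mathrm i\int\beta\,\mathrm d\tau$ they solve the twelve-component system wherever they are defined.*

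### 6.1 Verification

It suffices to work at generic $(t_1,t_2)$. Let $\mathcal W$ be the space of pairs of Laurent polynomials

$$
(U,\tilde U)=\Bigl(\sum U_j\rho^j,\ \sum\tilde U_j\rho^j\Bigr)\quad\text{with}\quad\sum U_j\varphi_j+\sum\tilde U_j\tilde\varphi_j=0 .
$$

Exponents are counted from $n$. We use the following *uniqueness rule*: an element of $\mathcal W$ whose components have exponents in $i,\dots,i+M-1$ and $l,\dots,l+M-1$ is zero, provided $[i,l]\ne0$.

Define three elements of $\mathcal W$ by requiring $U$ to be monic of degree $n+M$ and by prescribing the exponents below. Cramer's rule and the identity $\varphi_{j+1}+P_0\varphi_j=\Lambda^{-1}\varphi_{j+2}$ give their existence and their extreme coefficients.

| | exponents of $U$ | exponents of $\tilde U$ | top coefficient of $\tilde U$ | bottom coefficients |
|---|---|---|---|---|
| $\Psi$ | $0,\dots,M$ | $0,\dots,M-1$ | $C^-$ | not needed |
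| $\Phi$ | $0,\dots,M$ | $1,\dots,M$ | $a$ | $\epsilon[1,1]/[0,1]$ in $U$ |
| $\Xi$ | $-1,\dots,M$, with $U=(\rho+P_0)V$ | $1,\dots,M$ | $A$ | $\epsilon P_0\langle2,1\rangle/\langle1,1\rangle$ in $U$; $-\langle1,2\rangle_+/\langle1,1\rangle$ in $\tilde U$ |

Define $\tilde\Psi,\tilde\Phi,\tilde\Xi$ by exchanging the two components and making the replacements $\varphi\leftrightarrow\tilde\varphi$, $\Lambda\leftrightarrow\Lambda^{-1}$, $P_0\leftrightarrow Q_0$, $t_1\leftrightarrow t_2$. These replacements act by

$$
[i,l]_r\to(-1)^{M+r}[l,i]_{-r},\qquad\langle i,l\rangle_r\to(-1)^{M+r}\det\Lambda\,\langle l,i\rangle_{-r}.
$$

They turn (6.2) into its mirror image, up to constant factors in $f,g,h,k$ that cancel in (2.5)–(2.6). It is therefore enough to check (2.5)–(2.6) themselves.

Let $\lambda$ act on pairs as multiplication by $\bigl(\rho^2/(\rho+P_0),\,(\rho+Q_0)/\rho^2\bigr)$. Multiplying the defining relation of $\Xi$ by $\Lambda$ shows that $\lambda\Xi\in\mathcal W$. Its components have exponents $1,\dots,M+1$ and $-1,\dots,M-1$.

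Consider the difference of the two sides of each relation in (2.5). The top coefficients cancel by the table. In the second relation the coefficient of $U$ with exponent $-1$ cancels, because

$$
P=fh^-=\frac{P_0\langle2,1\rangle[-1,0]}{\langle1,1\rangle[0,0]}.
$$

In the third relation the coefficient of $\tilde U$ with exponent $-1$ cancels by the formula for $c$. The uniqueness rule, used with $[0,0]$, $[0,0]$ and $[1,0]$ respectively, proves (2.5).

For (2.6), let $\partial_1$ act on pairs by

$$
(U,\tilde U)\mapsto\bigl(\partial_{t_1}U+(\rho-P_0)U,\ \partial_{t_1}\tilde U\bigr).
$$

This action preserves $\mathcal W$ and commutes with $\lambda$. By Cramer's rule and (6.1), the second highest coefficients of the first component of $\Psi$ and of $V$ are

$$
-\partial_{t_1}\ln[0,0]-MP_0\qquad\text{and}\qquad-\partial_{t_1}\ln\langle1,1\rangle-MP_0 .
$$

Comparing the coefficients of $U$ with exponent $M-1$ in the second relation of (2.5), we obtain

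$$
K=P_0+\partial_{t_1}\ln\bigl([0,0]/\langle1,1\rangle\bigr).\tag{6.3}
$$

Each relation in (2.6) now follows from the uniqueness rule with $[0,0]$, once the following cancellations are noted.

- In the first relation, the exponents $M+1$ and $M$ of $U$ cancel by the normalization and (6.3). The exponent $-1$ of $\tilde U$ cancels as in (2.5), since $Q\tilde\Phi^-$ and $\tilde\Xi$ have the same coefficient there.
- In the second relation, the exponent $M$ of $U$ cancels because the top coefficient of the first component of $\tilde\Psi$ is $D^-$.
- In the last two relations, the exponent $M$ of $U$ cancels by the table. The coefficients of $h^-\Phi^-$ and $k^-\tilde\Phi^-$ with exponent $-1$ are $\epsilon E[0,0]/\langle1,1\rangle$ and $\epsilon\tilde E[0,0]/\langle1,1\rangle$. By (6.3) their logarithmic derivatives are $K+P_0$ and $K$, as required.

It remains to check that $\Psi,\tilde\Psi,\Phi^-,\tilde\Phi^-$ are independent over $\mathbb C(\lambda)$. By (2.5) their span contains $\Psi_m,\tilde\Psi_m$ for all $m\ge n$. Successive removal of top terms shows that it contains every element of $\mathcal W$ without negative exponents. Among these are $(\rho^n\varpi,0)$ and $(0,\rho^n\varpi)$, where $\varpi(\rho)$ is a nonzero polynomial that annihilates both sequences (6.1) when $\rho$ is read as the shift. Their multiples by $\rho$ are also included. These four elements span $\mathbb C(\rho)\oplus\mathbb C(\rho)$, which has dimension four over $\mathbb C(\lambda)$.

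Thus the linear problem has a fundamental solution. The zero-curvature equations hold, and the assertion follows.

### 6.2 Complex conjugate and six-component reductions

Let $J=\begin{pmatrix}0&-\sigma\mathbb 1\\\mathbb 1&0\end{pmatrix}$ with $M\times M$ blocks, and choose

$$
Q_0=P_0^*,\qquad\Lambda=\operatorname{diag}\bigl(\Lambda_0,(\Lambda_0^*)^{-1}\bigr),\qquad\tilde\varphi_n(t_1^*)=J\varphi_n(t_1)^* ,
$$

where the star is entrywise conjugation. This is consistent with (6.1) because $J\Lambda^*=\Lambda^{-1}J$. For $t_2=t_1^*$, the identities $J^2=-\sigma$ and $\det J=\sigma^M$ give

$$
[i,l]_r^*=\sigma^r[l,i]_{-r},\qquad\langle i,l\rangle_r^*=\sigma^r\det\Lambda\,\langle l,i\rangle_{-r}.
$$

Multiply $g$ and divide $k$ by the constant $-\sigma\det\Lambda$, which is a symmetry of the equations. Then $Z^*=-\sigma\tilde Z$ for all twelve fields.

The same calculation without conjugation, with $t_1=t_2=\int\varkappa\,\mathrm d\tau$, gives solutions of the six-component system.

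As an example of the conjugate reduction, take $M=1$, $\sigma=1$ and $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2)$ with $\lambda_2=1/\lambda_1^*$. Let

$$
\varphi_n=(e_1,e_2)^{\mathsf T},\qquad e_j=C_j\rho_j^n\mathrm e^{(\rho_j-P_0)t_1},\qquad\rho_j^2=\lambda_j(\rho_j+P_0),
$$

with constants $C_j\neq0$. Then

$$
[i,l]=\sum_{j=1}^2\rho_j^i(\rho_j^*)^l|e_j|^2,\qquad
\bar q_+=\frac{(\rho_1-\rho_2)\,e_1e_2}{\rho_1^*|e_1|^2+\rho_2^*|e_2|^2}.
$$

In $\langle i,l\rangle$ the two terms acquire the factors $\lambda_j^{-1}$, which have equal arguments. Hence no denominator in (6.2) vanishes if $\rho_1/\rho_2$ is not a negative number. If also $|\rho_1|\ne|\rho_2|$, we obtain a soliton that is regular for all times. Its eight $q$- and $r$-fields are exponentially localized, while $f_\pm,g_\pm$ have nonzero limits at both spatial infinities. An admissible choice is $P_0=1$, $\rho_1=1$, $\rho_2=1+\sqrt3$.

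## 7 Discussion

The nonlocality noticed in [3] appears in our bracket as the sign-function term of (3.2). It affects only the splitting of $P$ and $Q$ into factors, and it disappears for the essential fields. We do not claim that every possible bracket for the twelve fields must be nonlocal.

Our canonical pairing differs from the six pairs tentatively suggested in [3]. The system consists of the five oscillators (4.3) and the two frozen fields (4.2). Two of the oscillators lie on the bonds and join fields of neighbouring sites.

It was also asked in [3] whether the restrictions $|\bar q_\pm|<1$ can be maintained for the repulsive nonlinearity. Equations (2.3) give

$$
\partial_1\Delta=\Delta\,(aD^--bC),\qquad\partial_1\Gamma=\Gamma\,(cB-A^+d),
$$

and the mirror formulas hold for $\partial_2$. In the repulsive conjugate reduction, $\Delta=1-|\bar q_+|^2$ and $\Gamma=1-|\bar q_-|^2$ therefore satisfy homogeneous linear equations and cannot change sign. The restrictions persist as long as the solution exists, whatever the boundary conditions.

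## 8 Conclusion

We have found the Poisson bracket, the Hamiltonian function, the oscillator variables and the multisoliton solutions of the twelve-component system. We have also proved that its essential part is Liouville integrable on every ring of at least three sites. The results hold for both signs of nonlinearity and for time-dependent couplings.

For the six-component system we have obtained explicit solutions and a complete set of commuting flows and integrals. Our bracket does not restrict to that system, because the reducing involution reverses its sign. An intrinsic Poisson structure for it remains to be found. The regularity conditions for the solutions (6.2) with $M\ge2$ also remain open.

## A Functional independence of the spectral invariants

We show that the differential of the map from the essential fields to $F$ has rank at least $4N+2\lfloor N/2\rfloor+2=5N+j_N$ at some point of the six-component reduction.

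**Uncoupled chains.** When the eight fields $a,\dots,v$ vanish, the linear problem splits into

$$
\Psi^+=\lambda(\Psi+P\Psi^-),\qquad\tilde\Psi^+=\lambda^{-1}(\tilde\Psi+Q\tilde\Psi^-).\tag{A.1}
$$

Accordingly $T=T_P\oplus T_Q$ and $F=F_PF_Q$, with

$$
F_P=w^2-w\sum_{j=0}^{\lfloor N/2\rfloor}\lambda^{N-j}\mathcal E_j+(-\lambda)^N\prod_nP_n .
$$

Here $\mathcal E_j$ is the sum of all products of $j$ pairwise nonadjacent $P_n$ on the ring.

Keep only $P_1,P_3,\dots,P_{2\lfloor N/2\rfloor-1}$ nonzero. Then the $\mathcal E_j$ become elementary symmetric polynomials, while $\prod P_n$ vanishes. Hence $\mathcal E_1,\dots,\mathcal E_{\lfloor N/2\rfloor}$ and $\prod P_n$ are algebraically independent. The same holds for $Q$.

Multiplication of coprime polynomials that are monic in $w$ has injective differential. So for generic $P$ and generic $Q$ with $F_P,F_Q$ coprime, the variations of $P,Q$ give $2\lfloor N/2\rfloor+2$ independent variations of $F$. All of them vanish at the common zeros of $F_P$ and $F_Q$.

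**Common zeros.** Take first $P_n=Q_n=t$ with $t$ large. A common zero with $\lambda\ne0$ corresponds to solutions $\Psi=(\theta\rho)^n$ and $\tilde\Psi=\rho^n$ of (A.1), where

$$
\theta^N=1,\qquad\theta^2\rho^4=(\theta\rho+t)(\rho+t),\qquad\lambda=\frac{\rho+t}{\rho^2},\qquad w=\rho^N .\tag{A.2}
$$

In particular the common zeros are finite in number, so $F_P$ and $F_Q$ are coprime.

For each $\theta$ there are four distinct roots, with $|\rho|\sim\sqrt t$ and $|\lambda|\to1$. The ratios of the second characteristic roots of (A.1) to the first ones are $-1+\lambda/(\theta\rho)$ and $-1+1/(\lambda\rho)$. They tend to $-1$ without being equal to it, so they are not $N$th roots of unity for large $t$. Thus we have $4N$ distinct common zeros, and at each of them $w$ is a simple eigenvalue of both $T_P$ and $T_Q$.

**Weak coupling.** To first order in $a,\dots,v$, the first recurrence in (A.1) acquires the terms

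$$
(\lambda A+C)\tilde\Psi+(\lambda Pa^-+Qc)\tilde\Psi^-,
$$

and the second acquires their mirror image. Expanding $\det(w-T)$ in the eigenbasis of $T_P\oplus T_Q$, we find at each common zero

$$
F=\text{const}\cdot\ell_+\ell_-+\text{terms of higher order},\qquad\text{const}\ne0 .\tag{A.3}
$$

Here $\ell_+$ and $\ell_-$ are the first-order matrix elements of the monodromy between the two eigenvectors with eigenvalue $w$. They are linear forms in $(a,c,A,C)$ and $(b,d,B,D)$ respectively. Up to a nonzero factor,

$$
\ell_+=\sum_n\theta^{-n}\Bigl[\lambda A_n+C_n+\frac t\rho\,(\lambda a_{n-1}+c_n)\Bigr].
$$

After multiplication by $\rho^3$, its four coefficients are $\rho(\rho+t)$, $\rho^3$, $t(\rho+t)$ and $t\rho^2$. These form a basis of the polynomials of degree at most three. Hence the four roots belonging to one $\theta$ give independent forms. Different $\theta$ involve different Fourier modes, so all $4N$ forms $\ell_+$ are independent. Each $\ell_-$ is nonzero, since it contains $\sum_n\theta^nD_n$.

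**Completion.** Replace the constant sequence by a nearby generic sequence $P_n=Q_n$. Isolated common zeros of two holomorphic functions persist under small perturbations. The simplicity of the eigenvalues, the independence of the $\ell_+$ and the condition $\ell_-\neq0$ persist by continuity.

Choose $a,\dots,v$ in the six-component reduction so that no $\ell_-$ vanishes. This is possible because $b,d,y,v$ are arbitrary there. Multiply these eight fields by a small parameter $\delta$. Consider the derivatives of $F$ with respect to $P,Q$, together with its derivatives with respect to $a,c,A,C$ divided by $\delta$.

As $\delta\to0$, the first group spans a space of dimension $2\lfloor N/2\rfloor+2$ that vanishes at the $4N$ common zeros. By (A.3), the values of the second group at these zeros form an invertible $4N\times4N$ matrix. The limiting rank is therefore $4N+2\lfloor N/2\rfloor+2$, and the rank is at least this large for small $\delta\ne0$.
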